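\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\uJ}{\underline J}
\newcommand{\uZ}{\underline Z}
\newcommand{\uw}{\underline w}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Sharp convergence rates in the singular limit of a nonlocal generalized Aw--Rascle--Zhang model}
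\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantify the singular limit of the generalized Aw--Rascle--Zhang system in which the velocity is averaged over a look-ahead distance $\eta$. If the invariant region of the data avoids the vacuum, we bound the total variation uniformly in $\eta$ and in time, for every bounded monotone kernel and for data of arbitrarily large variation. For kernels with a first moment, this gives the optimal $L^1$ rate $\sqrt\eta$. For the exponential kernel and concave fluxes, a transformation of Cole--Hopf type yields a comparison principle and an explicit limit for bounded measurable data, vacuum included. Trajectories and vehicle counts converge at the optimal rate $\eta\log(1/\eta)$ when no initial speed exceeds the smallest free-flow speed. Beyond this threshold, the rate for the counts persists under a mild condition on the data, but for general data of bounded variation the convergence can be arbitrarily slow.
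\end{abstract}

\section{Introduction}

In second-order traffic models, every driver carries a marker $\omega$ that determines how the speed $V(\rho,\omega)$ responds to the density $\rho$. The generalized Aw--Rascle--Zhang (GARZ) system of Fan, Herty and Seibold \cite{FHS}, which contains the model of \cite{AR,Zhang}, reads
\begin{equation}\label{eq:local}
\partial_t\rho+\partial_x\big(\rho V(\rho,\omega)\big)=0,\qquad
\partial_tq+\partial_x\big(qV(\rho,\omega)\big)=0,\qquad q=\rho\omega .
\end{equation}
If drivers adopt a mean of the speeds ahead of them, one obtains the system derived in \cite{CFGG},
\begin{equation}\label{eq:nonlocal}
\begin{gathered}
\partial_t\rho_\eta+\partial_x(\rho_\eta\cV_\eta)=0,\qquad
\partial_t\omega_\eta+\cV_\eta\,\partial_x\omega_\eta=0,\\
\cV_\eta(t,x)=\int_0^\infty\gamma(\sigma)\,v_\eta(t,x+\eta\sigma)\dd\sigma,\qquad
v_\eta=V(\rho_\eta,\omega_\eta).
\end{gathered}
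\end{equation}
Both systems are given the initial datum $(\rho_0,\omega_0)$. The singular limit problem asks whether, and how fast, the solutions of \eqref{eq:nonlocal} approach a solution of \eqref{eq:local} as $\eta\to0$.

The closest earlier work is that of Amadori, Chiarello, Cipollone, Gong and Keimer \cite{ACCGK}. They prove that \eqref{eq:nonlocal} is well posed and that its solutions converge to the entropy solution of \eqref{eq:local} \cite[Cor.~5.10]{ACCGK}. Their convergence theorem concerns the kernel $\gamma(\sigma)=e^{-\sigma}$, concave fluxes, and data of bounded variation in an invariant region without vacuum. It also assumes the inequality
\begin{equation}\label{eq:old}
\rho_\eta\,\partial_1V(\rho_\eta,\omega_\eta)+\eta\,\partial_x\cV_\eta\le0,
\end{equation}
which restricts the oscillation of the data. The proof is by compactness and gives no rate. Marconi and Spinolo \cite{MS} treat, also by compactness, a variant in which the density is averaged.

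More is known for scalar equations. With averaged density, convergence is proved in \cite{BS,CCMS,CDH,KP}, among other works. The paper \cite{CCMS} contains the rate $\sqrt\eta$ for convex kernels, and \cite{KP} contains an estimate for primitives. The rate $\sqrt\eta$ also holds for a model with averages in the mass coordinate \cite{CKR}. With averaged velocity, the limit is studied in \cite{FGKP} and in \cite{BP}, where the rate $\eta$ is obtained for classical solutions.

Here we remove \eqref{eq:old}, the concavity, and the restriction to the exponential kernel from the theorem of \cite{ACCGK}, and we determine the optimal $L^1$ rate. For the kernel and velocities of \cite{ACCGK}, we then treat bounded measurable data with vacuum, obtain the optimal rate for vehicle counts, and find the exact threshold beyond which no general rate exists.

Several ingredients have precedents. Logarithmic variables were used for variation bounds by Bressan and Shen \cite{BS}, and our weight for the marker plays the role of Glimm's interaction potential \cite{Glimm}. The $L^1$ estimate modifies Kuznetsov's method \cite{Kuz} and uses the adapted entropies of \cite{BJ,AP}. When $V$ is affine in $\rho$, our change of variables gives a linear equation, as in Thomas's treatment of ion exchange \cite{Thomas}. Variational formulas for local second-order models appear in \cite{LK}. Our logarithmic rate is the analogue of the optimal vanishing viscosity rate for uniformly convex Hamilton--Jacobi equations \cite{CD}.

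Section~\ref{sec:results} contains the hypotheses and the theorems. Section~\ref{sec:monotone} deals with general kernels and Section~\ref{sec:exp} with the exponential kernel. Optimality is proved in Section~\ref{sec:optimal}, and Section~\ref{sec:open} lists what remains open.

\section{Assumptions and main results}\label{sec:results}

\begin{ass}[kernel, velocity and data]\label{ass:basic}
The kernel $\gamma:\R_{\ge0}\to\R_{\ge0}$ is bounded and nonincreasing, with integral $1$. For an interval $I=[\underline\omega,\overline\omega]\subset\R_{\ge0}$, we have $V\in C^2([0,\bar\rho]\times I)$ and $\partial_1V<0$. The datum $(\rho_0,\omega_0)$ is measurable with values in
\[
\cK=\{(\rho,\omega)\in[0,\bar\rho]\times I:\ V_{\min}\le V(\rho,\omega)\le V_{\max}\},
\]
where $0\le V_{\min}\le V_{\max}$ and $\max_IV(\bar\rho,\cdot)<V_{\min}\le\uw:=\min_IV(0,\cdot)$.
\end{ass}

The number $\uw$ is the smallest free-flow speed, and $\cK$ avoids the vacuum exactly when $V_{\max}<\uw$. Fix $k_0$ with $\max_IV(\bar\rho,\cdot)<k_0<V_{\min}$. For $k_0\le k<V(0,\omega)$, let $r(k,\omega)\in(0,\bar\rho)$ be the density at which $V(\cdot,\omega)$ equals $k$. We write
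\[
v_0=V(\rho_0,\omega_0),\qquad w=V(0,\omega_0),\qquad f(\rho,\omega)=\rho V(\rho,\omega),\qquad M_0(x)=\int_0^x\rho_0 .
\]
The flow of $\cV_\eta$ is denoted by $X_\eta(t,x)$, with $X_\eta(0,x)=x$. Unless stated otherwise, the positive constants $c,C$ depend only on $V$, $\cK$ and $k_0$.

\begin{defi}[entropy solution away from the vacuum]\label{def:entropy}
Let $V_{\max}<\uw$. In the mass coordinate $y=M_0(x)$, put $\hat\omega=\omega_0\circ M_0^{-1}$, $u_0=v_0\circ M_0^{-1}$ and $\tau_k(y)=1/r(k,\hat\omega(y))$. An entropy solution of \eqref{eq:local} is given by a function $\bar u(t,y)\in[V_{\min},V_{\max}]$ with the following properties: $\bar u(0)=u_0$, the variation of $\bar u(t)$ is bounded in $t$, the map $t\mapsto\bar u(t)-u_0$ is Lipschitz into $L^1(\R)$, and $\bar\tau=\tau_{\bar u}$ satisfies
\begin{equation}\label{eq:entropy}
\partial_t|\bar\tau-\tau_k|-\partial_y|\bar u-k|\le0\qquad\text{for all }k\in[V_{\min},V_{\max}]
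\end{equation}
in distributions. The extreme values of $k$ give $\partial_t\bar\tau=\partial_y\bar u$. Thus $\bar\xi=M_0^{-1}+\int_0^t\bar u\dd s$ has $\partial_y\bar\xi=\bar\tau$, and we set $\rho(t,\bar\xi)=1/\bar\tau$ and $\omega(t,\bar\xi)=\hat\omega$.
\end{defi}

\begin{rem}[relation to the usual entropy condition]
A convex entropy of \eqref{eq:local} has the form $\rho H(1/\rho,\omega)$, where $\partial_1H$ is a nondecreasing function of $V$. Up to conserved quantities, $H$ is therefore a positive superposition of the functions $|\tau-\tau_k|$. By the change of coordinates in \cite{Wagner}, the solution above satisfies all Eulerian entropy inequalities. Under the hypotheses of the uniqueness theorem \cite[Thm.~5.8]{ACCGK}, it is thus the semigroup solution considered there.
\end{rem}

\begin{theo}[variation bound and $L^1$ rate for all monotone kernels]\label{thm:A}
Let Assumption~\ref{ass:basic} hold with $V_{\max}<\uw$, and let $\rho_0,\omega_0$ have bounded variation. Then, for all $\eta>0$ and $t\ge0$,
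\begin{equation}\label{eq:TV}
|v_\eta(t)|_{TV}\le B:=Ce^{C|\omega_0|_{TV}}|v_0|_{TV}.
\end{equation}
There is exactly one entropy solution $(\rho,\omega)$, and
\begin{equation}\label{eq:L1}
\|\rho_\eta(t)-\rho(t)\|_{L^1(\R)}+\|\omega_\eta(t)-\omega(t)\|_{L^1(\R)}
\le C_0\inf_{\eps>0}\Big(\eps+t\int_0^\infty\min\Big\{1,\frac{\eta\sigma}\eps\Big\}\gamma(\sigma)\dd\sigma\Big),
\end{equation}
where $C_0$ depends only on $V$, $\cK$ and a bound for the variation of the datum. The right-hand side tends to zero with $\eta$. It is at most $2C_0\sqrt{\gamma_1\eta t}$ if $\gamma_1=\int_0^\infty\sigma\gamma(\sigma)\dd\sigma$ is finite.
\end{theo}

For rough data and the vacuum, we return to the kernel and the concavity condition of \cite{ACCGK}.

\begin{ass}[exponential kernel and concave flux]\label{ass:exp}
In addition to Assumption~\ref{ass:basic}, $\gamma(\sigma)=e^{-\sigma}$ and $\partial_\rho^2f<0$ on $[0,\bar\rho]\times I$.
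\end{ass}

For $k\ge k_0$, let $J_k(x)$ be the factor by which the traffic at $x$ must be stretched to attain speed $k$. That is, $J_k=0$ where $\rho_0=0$, while on $\{\rho_0>0\}$ we put $J_k=\rho_0/r(k,\omega_0)$ if $k<w$ and $J_k=\infty$ otherwise. Define
\begin{equation}\label{eq:LaxHopf}
X(t,x)=\essinf_{z>x}F(t,x,z),\qquad
F(t,x,z)=\sup_{k_0\le k\le w(z)}\Big(z+kt-\int_x^zJ_k\Big).
\end{equation}
The constraint $k\le w(z)$ reflects that \eqref{eq:nonlocal} averages the velocity over empty parts of the road as well. Let $\rho(t)$ and $q(t)$ be the push-forwards of $\rho_0\dd x$ and $\rho_0\omega_0\dd x$ under $X(t,\cdot)$. They have bounded densities by part (i) of Theorem~\ref{thm:B}. The error in the vehicle counts is
\[
\cE_\eta(t)=\sup_{x_1<x_2}\Big(\Big|\int_{x_1}^{x_2}(\rho_\eta-\rho)(t,x)\dd x\Big|+\Big|\int_{x_1}^{x_2}(\rho_\eta\omega_\eta-q)(t,x)\dd x\Big|\Big).
\]

\begin{defi}[thick data]
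Let $B_{h,\delta}(y)=\{x:|x-y|<h,\ |w(x)-w(y)|<\delta\}$. Put $m_{h,\delta}(y)=\int_{B_{h,\delta}(y)}\rho_0$ if $\rho_0(y)>0$, and $m_{h,\delta}(y)=|B_{h,\delta}(y)|$ otherwise. For $\beta\ge1$, the datum is \emph{$\beta$-thick} if $m_{\delta,\delta}(y)\ge\delta^\beta$ for a.e.\ $y$ and all $0<\delta\le1/2$.
\end{defi}

For example, suppose that $\R$ splits into finitely many intervals, on each of which $\omega_0$ is H\"older continuous and $\rho_0$ is either zero or bounded away from zero. Then the datum is $\beta$-thick for some $\beta$. This includes all Riemann data.

\begin{theo}[bounded data and vacuum]\label{thm:B}
Let Assumption~\ref{ass:exp} hold.
\begin{enumerate}
\item[(i)] $X_\eta(t,x)\to X(t,x)$ for all $(t,x)$. In particular, $(\rho_\eta,\rho_\eta\omega_\eta)(t)$ converges weakly-$*$ to $(\rho,q)(t)$.
\item[(ii)] If $V_{\max}\le\uw$, then $\|X_\eta(t)-X(t)\|_{L^\infty}+\cE_\eta(t)\le C\eta\log(2+t/\eta)$.
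\item[(iii)] If the datum is $\beta$-thick, then $\cE_\eta(t)\le C\beta\eta\log\big((2+t)/\eta\big)$ for $\eta\le1$, whatever the value of $V_{\max}$.
\item[(iv)] The Ole\u\i nik inequality $\partial_t^2X\le C/t$ holds. If $V_{\max}<\uw$, or if $\omega_0$ is continuous a.e., then $(\rho,q)$ is a weak solution of \eqref{eq:local}.
\item[(v)] In cases (ii) and (iii), suppose that the datum has bounded variation and $\essinf\rho_0>0$. For every bounded rectangle $Q\subset\R_{\ge0}\times\R$,
\[
\|\rho_\eta-\rho\|_{L^2(Q)}+\|\rho_\eta\omega_\eta-q\|_{L^2(Q)}=O\big(\sqrt{\eta\log(1/\eta)}\big)\qquad\text{as }\eta\to0 .
\]
\end{enumerate}
\end{theo}

Part (v) allows a vacuum to form at positive times, as it does in two of the simulations in \cite{ACCGK}. When both theorems apply, their limits agree, so \eqref{eq:LaxHopf} represents the entropy solution.

\begin{theo}[optimality]\label{thm:C}
In this theorem, constants may also depend on the kernel and, in (ii), on the datum.
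\begin{enumerate}
\item[(i)] Let $V$, $\gamma$ and $\cK$ be as in Assumption~\ref{ass:basic}, with $V_{\min}<V_{\max}<\uw$. For every small $\eta$, there is a datum of variation at most $1$ with $\sup_{t\le1}\|\rho_\eta(t)-\rho(t)\|_{L^1}\ge c\sqrt\eta$.
\item[(ii)] Under Assumption~\ref{ass:exp}, every Riemann datum with constant marker and densities $\rho_\ell>\rho_r>0$ satisfies $\cE_\eta(t)\ge c\eta\log(t/\eta)$ for $t\ge C\eta$.
\item[(iii)] Under Assumption~\ref{ass:exp}, let $V(0,\omega)=\omega$, $\underline\omega<\overline\omega$ and $V_{\max}>\uw$. For every positive function $\varrho$ with $\varrho(0+)=0$, there is a datum of bounded variation in $\cK$, with $\essinf\rho_0>0$, such that
\[
\limsup_{\eta\to0}\frac{\cE_\eta(1)}{\varrho(\eta)}=\limsup_{\eta\to0}\frac{\|\rho_\eta(1)-\rho(1)\|_{L^1(\underline\omega,\overline\omega)}}{\varrho(\eta)}=\infty .
\]
\end{enumerate}
\end{theo}

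Thus, for the kernel and velocities of \cite[Sec.~5]{ACCGK} and $\underline\omega<\overline\omega$, the counts admit a rate valid for all data of bounded variation in $\cK$ if and only if $V_{\max}\le\underline\omega$.

\section{The singular limit for monotone kernels}\label{sec:monotone}

The hypotheses of Theorem~\ref{thm:A} hold throughout this section. Extend $V$ to a $C^1$ function on $\R^2$ with $\partial_1V\le-c$. By \cite[Thms.~3.13 and 3.20]{ACCGK}, for every $T$ the system \eqref{eq:nonlocal} has a unique weak solution in $C([0,T];L^1_{\rm loc})\cap L^\infty((0,T);TV)$. It takes values in $\cK$ and satisfies
\begin{equation}\label{eq:char}
\rho_\eta(t,X_\eta)\,\partial_xX_\eta=\rho_0,\qquad\omega_\eta(t,X_\eta)=\omega_0 .
\end{equation}
Let $\mu=-\mathrm d\gamma$, a finite nonnegative measure on $\R_{>0}$. For bounded $g$, put
\[
Ag(x)=\int_0^\infty\gamma(\sigma)g(x+\eta\sigma)\dd\sigma,\qquad
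Lg(x)=\partial_xAg(x)=\frac1\eta\int\big(g(x+\eta\sigma)-g(x)\big)\dd\mu(\sigma).
\]
The monotonicity of the kernel enters through the inequality
\begin{equation}\label{eq:Kato}
\operatorname{sgn}(g)\,Lg\le L|g| .
\end{equation}
In the mass coordinate, let $\xi(t,y)=X_\eta(t,M_0^{-1}(y))$, $u=v_\eta(t,\xi)$ and $\tau=\partial_y\xi=\tau_u$. Then $c\le\tau\le C$ and
\begin{equation}\label{eq:logtau}
\partial_t\log\tau=(Lv_\eta)(t,\xi).
\end{equation}

\subsection{Uniform bounds on the total variation}

\begin{lem}[weighted variation estimate]\label{lem:TV}
The bound \eqref{eq:TV} holds, and $\|\tau(t)-\tau(s)\|_{L^1}\le B|t-s|$.
\end{lem}

\begin{proof}
Suppose first that the datum is Lipschitz. Let $\Omega(t,h)$ be the supremum of the essential oscillation of $u(t)$ over intervals of length $h$. Since $\xi(t,\cdot)$ is bi-Lipschitz, integrating \eqref{eq:logtau} gives $\Omega(t,h)\le C'h+C'\int_0^t\Omega(s,h)\dd s$, with $C'$ independent of $h$. By Gr\"onwall's lemma, $u(t)$ is Lipschitz, locally uniformly in time. We may therefore differentiate the integrated form of \eqref{eq:logtau} in $y$.

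Write $\log\tau=\Sigma(u,\hat\omega)$, where $\Sigma=-\log r$ is of class $C^2$ and $c\le\partial_1\Sigma\le C$. The function $p=\partial_1\Sigma\,\partial_yu$ has the sign of $(\partial_xv_\eta)(t,\xi)$. Since $\partial_1\Sigma\,\partial_tu=Lv_\eta=A\partial_xv_\eta$, we obtain
\[
\partial_tp=\tau\,L\partial_xv_\eta-\frac{\partial_1\partial_2\Sigma}{\partial_1\Sigma}\,\hat\omega'\,A\partial_xv_\eta ,
\]
with Eulerian functions evaluated at $(t,\xi)$. Put $G=(A|\partial_xv_\eta|)(t,\xi)$. By \eqref{eq:Kato},
\[
\partial_t|p|\le\partial_yG+C|\hat\omega'|G .
\]
With $\Psi(y)=\exp\big(C\int_{-\infty}^y|\hat\omega'|\big)$, this becomes $\partial_t(\Psi|p|)\le\partial_y(\Psi G)$. The function $G(t)$ is integrable and Lipschitz, so it vanishes at infinity. Hence $\int\Psi|p|\dd y$ is nonincreasing, which gives \eqref{eq:TV}.

For general data, mollify $(v_0,\omega_0)$. This preserves $\cK$ and does not increase the variations. For fixed $\eta$, Helly's theorem gives a subsequence of the corresponding solutions that converges in $C([0,T];L^1_{\rm loc})$. The operators $A$ and $L$ are continuous for bounded $L^1_{\rm loc}$ convergence, so the limit is the unique solution with the given datum, and it inherits \eqref{eq:TV}. Finally, $\|\partial_t\tau\|_{L^1}=|Av_\eta|_{TV}\le B$.
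\end{proof}

\subsection{Entropy admissibility and the error estimate}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
\emph{Existence.} Put $u^\sigma(t,y)=v_\eta(t,\xi(t,y)+\eta\sigma)$, so that $\|u^\sigma(t)-u(t)\|_{L^1}\le CB\eta\sigma$. By \eqref{eq:logtau} and \eqref{eq:Kato},
\begin{equation}\label{eq:nlentropy}
\partial_t|\tau-\tau_k|-\partial_y\int_0^\infty\gamma(\sigma)|u^\sigma-k|\dd\sigma\le0 .
\end{equation}
By Lemma~\ref{lem:TV} and Helly's theorem, $u$ converges along a sequence $\eta\to0$, and \eqref{eq:nlentropy} passes to the limit. This gives an entropy solution $\bar u$ whose variation and Lipschitz constant in time are at most $CB$.

\emph{Doubling of variables.} Take $k=\bar u(s,y')$ in \eqref{eq:nlentropy}. In \eqref{eq:entropy}, written in the variables $(s,y')$, take $k=u^\sigma(t,y)$ and integrate against $\gamma(\sigma)\dd\sigma$. The two inequalities now have the same flux. Add them and test with a function of $(t,s,y)$ times a mollifier in $y-y'$. The derivatives of the mollifier cancel. Letting its width tend to zero gives
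\begin{equation}\label{eq:doubled}
\partial_tD^0+\partial_s\int_0^\infty\gamma D^\sigma\dd\sigma-\partial_y\int_0^\infty\gamma\,|u^\sigma(t,y)-\bar u(s,y)|\dd\sigma\le0,
\end{equation}
where $D^\sigma(t,s,y)=|\tau_{u^\sigma(t,y)}(y)-\bar\tau(s,y)|$.

Let $\varphi_\eps$ be a smooth probability density supported in $(0,\eps)$ with $\|\varphi_\eps'\|_{L^1}\le C/\eps$. Test \eqref{eq:doubled} with $\varphi_\eps(s-t)$ times a cutoff $\chi(y/R)$. The flux term vanishes as $R\to\infty$ by dominated convergence, because $u^\sigma(t)-\bar u(s)\in L^1$ for each $\sigma$. Thus
\[
\frac{\mathrm d}{\mathrm dt}\iint D^0\varphi_\eps(s-t)\dd s\dd y\le\int_0^\infty\gamma(\sigma)\int\Big|\int(D^\sigma-D^0)\varphi_\eps'(s-t)\dd s\Big|\dd y\dd\sigma .
\]
The integral in $y$ on the right is at most $CB\eta\sigma/\eps$. It is also at most $CB$, because $\int\varphi_\eps'=0$ and $|D^\sigma(t,s,y)-D^\sigma(t,t,y)|\le|\bar\tau(s,y)-\bar\tau(t,y)|$. Integration in time yields
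\begin{equation}\label{eq:tauerror}
\|\tau(t)-\bar\tau(t)\|_{L^1}\le CB\Big(\eps+t\int_0^\infty\min\{1,\eta\sigma/\eps\}\gamma(\sigma)\dd\sigma\Big).
\end{equation}
The argument applies to any entropy solution, with a constant depending on that solution. Letting $\eta\to0$ and then $\eps\to0$ proves uniqueness.

\emph{Eulerian coordinates.} As $y\to\infty$, both $\cV_\eta(s,\xi)$ and $\bar u(s,y)$ tend to $v_0(+\infty)$, so $\xi-\bar\xi\to0$. Therefore $\|\xi(t)-\bar\xi(t)\|_{L^\infty}\le\|\tau(t)-\bar\tau(t)\|_{L^1}$. Every function $g$ of bounded variation satisfies
\[
\|g\circ\xi^{-1}-g\circ\bar\xi^{-1}\|_{L^1}\le|g|_{TV}\|\xi-\bar\xi\|_{L^\infty}.
\]
Applying this to $\hat\omega$ and $1/\bar\tau(t)$ turns \eqref{eq:tauerror} into \eqref{eq:L1}. For the last assertion, take $\eps=\sqrt{\gamma_1\eta t}$.
\end{proof}

We will also need the following standard property of the local solution.

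\begin{lem}[variation of the local velocity]\label{lem:localTV}
The entropy solution satisfies $|\bar u(t)|_{TV}\le|v_0|_{TV}$.
\end{lem}

\begin{proof}
Take $k=u_0(y')$ in \eqref{eq:entropy}, test with a mollifier in $y-y'$, and integrate the flux term by parts in $y'$. This gives $\|\bar\tau(h)-\bar\tau(0)\|_{L^1}\le h|v_0|_{TV}$. The doubling argument with $\eta=0$ shows that $\|\bar\tau(t+h)-\bar\tau(t)\|_{L^1}$ is nonincreasing in $t$. This norm is the variation of $\int_t^{t+h}\bar u\dd s$. Divide by $h$ and let $h\to0$.
\end{proof}

\section{The exponential kernel: bounded data and vacuum}\label{sec:exp}

Assumption~\ref{ass:exp} holds throughout this section.

\subsection{A change of variables and the variational formula}

The operator
\[
\cS[Z](x)=-\eta\log\Big(\frac1\eta\int_x^\infty e^{-Z(z)/\eta}\dd z\Big)
\]
preserves order and commutes with the addition of constants. Hence it is $1$-Lipschitz in the supremum norm.

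\begin{lem}[transformation of Cole--Hopf type]\label{lem:CH}
The system \eqref{eq:nonlocal} has a unique weak solution with values in $\cK$. With $J=\partial_xX_\eta$ and $Z=X_\eta-\eta\log J$, we have
\begin{equation}\label{eq:Z}
X_\eta=\cS[Z],\qquad\partial_tZ=V\big(\rho_0e^{(Z-X_\eta)/\eta},\omega_0\big),\qquad Z(0,x)=x .
\end{equation}
\end{lem}

\begin{proof}
For such a solution, $\eta\partial_x\cV_\eta=\cV_\eta-v_\eta$. Thus $\cV_\eta$ is Lipschitz in space and \eqref{eq:char} holds. Along the flow, $\partial_tZ=\cV_\eta-\eta\partial_x\cV_\eta=v_\eta$. Moreover, $e^{-Z/\eta}=-\eta\partial_xe^{-X_\eta/\eta}$. This proves \eqref{eq:Z}.

Conversely, extend $V$ by $V(\bar\rho,\omega)$ for $\rho>\bar\rho$. Then \eqref{eq:Z} is a globally Lipschitz differential equation for $Z-x$ in $L^\infty(\R)$, so it has a unique solution. Put $X_\eta=\cS[Z]$ and $v=\partial_tZ$. Differentiation gives $J=e^{(X_\eta-Z)/\eta}$ and
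\[
\partial_tX_\eta(t,x)=\frac1\eta\int_x^\infty e^{(X_\eta(t,x)-X_\eta(t,z))/\eta}\,v(t,z)J(t,z)\dd z,
\]
which is the average in \eqref{eq:nonlocal}. Also, $\eta\partial_tv=\tilde a\,(\partial_tX_\eta-v)$ with $\tilde a=-\rho_\eta\partial_1V\in[0,C]$. Gr\"onwall's lemma for the suprema of $(v-V_{\max})^+$ and $(V_{\min}-v)^+$ gives $V_{\min}\le v\le V_{\max}$. Hence \eqref{eq:char} defines a solution with values in $\cK$.
\end{proof}

Where $\rho_0>0$ and $k<w$, abbreviate $r=r(k,\omega_0)$ and $a=-r\,\partial_1V(r,\omega_0)$. The quantities $a$, $r$ and $w-k$ are comparable up to constants, and
\begin{equation}\label{eq:Jk}
\partial_kJ_k=\frac{J_k}a,\qquad
\partial_k^2J_k=\frac{|\partial_\rho^2f|}{r|\partial_1V|^2}\,\partial_kJ_k\ge c\,\partial_kJ_k,\qquad
J_{k_0}\le1-c .
\end{equation}
The last bound follows from $k_0<V_{\min}$.

\begin{lem}[properties of the variational formula]\label{lem:F}
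Let $x<z$ and $g(k)=z+kt-\int_x^zJ_k$.
\begin{enumerate}
\item[(a)] $x+c(z-x)+k_0t\le F(t,x,z)\le z+w(z)t$.
\item[(b)] For $t>0$, the function $g$ has a unique maximizer $k^*=\partial_tF$ on $[k_0,w(z)]$. On this interval $g(k)\le F-ct(k-k^*)^2$. Moreover, $0\le\partial_t^2F\le C/t$.
\item[(c)] $F$ and $X$ are nondecreasing and right-continuous in $x$. There is a null set $\mathcal N$ such that $X(t,x)\le F(t,x,z)$ for all $t$ and all $x<z$ with $z\notin\mathcal N$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $J_{k_0}\le1-c$ and $J_k\ge0$.

The function $\Lambda(k)=\int_x^zJ_k$ is convex and lower semicontinuous. If it vanishes identically, then $k^*=w(z)$ and (b) is clear. Otherwise, $(\log\Lambda')'\ge c$ in the interior of its domain, by \eqref{eq:Jk}. The maximizer solves $\Lambda'(k)=t$, or is an endpoint of the admissible interval if there is no solution. Hence $\Lambda'(k)\ge te^{c(k-k^*)}$ for admissible $k>k^*$, and the reverse inequality holds for $k<k^*$. Likewise, $0\le k^*(t')-k^*(t)\le C\log(t'/t)$ for $t'>t$. This gives (b).

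Monotonicity in $x$ is clear. Maxima of a decreasing family of upper semicontinuous functions on a compact interval converge to the maximum of the limit, so $F$ is right-continuous. Choose $\mathcal N$ to work for all rational $(t,x)$. The rest of (c) follows by approximating $x$ from the right and using Lipschitz continuity in $t$.
\end{proof}

\subsection{The lower bound for the trajectories}

We replace the infimum in \eqref{eq:LaxHopf} by a Laplace integral and show that the result is a subsolution of \eqref{eq:Z}.

\begin{prop}[lower bound]\label{prop:lower}
For all $(t,x)$, we have $X_\eta(t,x)\ge X(t,x)-C\eta\log(2+t/\eta)$.
\end{prop}

\begin{proof}
Fix $t_0>0$ and consider $0<t\le t_0$. Since $\partial_\rho^2f\le-c$, we can choose $\theta\in(0,1)$ such that
\begin{equation}\label{eq:concave}
\rho\mapsto\big((1-\theta)\rho+\theta\rho'\big)V(\rho,\omega)\quad\text{is concave for all }\rho'\in[0,\bar\rho],\ \omega\in I .
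\end{equation}
Put $\lambda=\eta/\theta$.

\emph{Step 1: construction.} Partition $\R$ into cells according to the integer parts of $x/\eta$ and $w(x)t_0/\eta$. For $x$ in a cell $U$, put $m(x)=|U\cap(x,\infty)|$ and $\pi(x)=(m(x)/\eta)^{\theta-1}$, which is finite a.e. Then
\begin{equation}\label{eq:pi}
\int_{U\cap(x,\infty)}\pi=\lambda\,(m(x)/\eta)^\theta\le\lambda .
\end{equation}
Define
\[
Y(t,x)=-\lambda\log\Big(\frac1\lambda\int_x^\infty e^{-F(t,x,z)/\lambda}\pi(z)\dd z\Big).
\]
An interval of length $\eta$ meets at most $C(1+t_0/\eta)$ cells. By Lemma~\ref{lem:F}, $F\ge X+(c(z-x)-Ct_0)^+$ for a.e.\ $z$. Summing over such intervals gives
\begin{equation}\label{eq:YX}
Y\ge X-C\eta\log(2+t_0/\eta).
\end{equation}
For $z>x$ in the cell of $x$, we have $F\le x+w(x)t+2\eta$. Hence \eqref{eq:pi} also gives
\begin{equation}\label{eq:Yup}
Y(t,x)\le x+w(x)t+2\eta+\frac\eta{1-\theta}\log\pi(x).
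\end{equation}
Let $\langle\cdot\rangle$ denote the average over $z>x$ with weight proportional to $e^{-F/\lambda}\pi$. With $k^*=k^*(t,x,z)$, set
\[
b=\pi(x)e^{(Y-x-w(x)t)/\lambda},\qquad\uJ=\langle J_{k^*}(x)\rangle+b,\qquad\uZ=Y-\eta\log\uJ .
\]
From $\uJ\ge b$ and \eqref{eq:Yup}, we get
\begin{equation}\label{eq:Zup}
\uZ(t,x)\le x+w(x)t+2\eta .
\end{equation}

\emph{Step 2: the inequality in space.} For $0<h<z-x$,
\[
F(t,x+h,z)\ge F(t,x,z)+\int_x^{x+h}J_{k^*(t,x,z)} .
\]
Let $x$ be a point of approximate continuity of $(\rho_0,\omega_0,\pi)$. Since $J_k$ is a nonnegative lower semicontinuous function of $(\rho_0,\omega_0)$, we have $\liminf_{h\downarrow0}h^{-1}\int_x^{x+h}J_k\ge J_k(x)$ for every $k$. Consider the difference quotient of $e^{-Y/\lambda}$. Apply Fatou's lemma to the part $z>x+h$, and use $F\le z+w(z)t$ on the part $x<z<x+h$. It follows that the nondecreasing function $Y(t,\cdot)$ satisfies $\partial_xY\ge\uJ$ a.e. In particular, $\uJ$ is finite a.e., and $e^{-Y/\eta}\ge\eta^{-1}\int_x^\infty\uJ e^{-Y/\eta}$. Equivalently,
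\begin{equation}\label{eq:YS}
Y\le\cS[\uZ].
\end{equation}

\emph{Step 3: the inequality in time.} Fix $x$ with $\rho_0(x)>0$ and $\uJ(t_0,x)<\infty$. We have $\partial_tY=\langle k^*\rangle$, and $J_{k^*}(x)$ is nondecreasing in $t$. Thus $\uJ(\cdot,x)$ is the sum of a Lipschitz function and a nondecreasing function, and
\[
\lambda\partial_t\uJ\ge\langle k^*\rangle\uJ-\langle k^*J_{k^*}\rangle-wb
\]
in distributions. Define a probability measure $\nu$ on $[0,\bar\rho]$ by
\[
\int\phi\dd\nu=\frac{\big\langle J_{k^*}\,\phi\big(r(k^*,\omega_0(x))\big)\big\rangle+b\,\phi(0)}{\uJ}.
\]
Its mean is $\underline\rho=\rho_0/\uJ$, and $\int\rho V(\rho,\omega_0)\dd\nu=\underline\rho\,\langle k^*\rangle$. By \eqref{eq:concave} and Jensen's inequality,
\begin{equation}\label{eq:sub}
\partial_t\uZ\le(1-\theta)\langle k^*\rangle+\theta\int V\dd\nu
=\frac1{\underline\rho}\int\big((1-\theta)\rho+\theta\underline\rho\big)V\dd\nu\le V(\underline\rho,\omega_0).
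\end{equation}

\emph{Step 4: comparison.} Put $d(t)=\esssup_x(\uZ-Z-2\eta)^+$. By \eqref{eq:Zup}, $d(t)\le Ct$. The set $\{\rho_0=0\}$ does not contribute to $d$, because $Z=x+wt$ there. By \eqref{eq:YS}, $Y\le X_\eta+2\eta+d$. Wherever $\uZ>Z+2\eta$, we therefore have
\[
\underline\rho=\rho_0e^{(\uZ-Y)/\eta}\ge e^{-d/\eta}\rho_0e^{(Z-X_\eta)/\eta},
\]
and \eqref{eq:Z} and \eqref{eq:sub} give $\partial_t(\uZ-Z)\le Cd/\eta$. Thus $d(t)\le C\eta^{-1}\int_0^td$, so $d=0$. Consequently $Y\le X_\eta+2\eta$, and \eqref{eq:YX} at $t=t_0$ finishes the proof.
\end{proof}

\subsection{The upper bound for the trajectories}

The upper bound follows from a duality with a jump process. The sign in this duality comes from the next lemma.

\begin{lem}[an elementary inequality]\label{lem:algebra}
There are $\kappa,\theta_0>0$ with the following property. Let $0<\theta\le\theta_0$, $\omega\in I$ and $r,\rho\in(0,\bar\rho]$. Put $j=r/\rho$, $a=-r\partial_1V(r,\omega)$ and $\psi=(V(\rho,\omega)-V(r,\omega))/a$. Then
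\[
G_1=\theta(j-1)+1-j^\theta,\qquad G_2=1-j^\theta+\theta j^\theta\psi
\]
satisfy $G_1\ge0$ and $G_2\le(1-\kappa/a)^+G_1$.
\end{lem}

\begin{proof}
Let $\theta\le1/2$ and suppress $\omega$. We have $0\le G_1\le\theta(j-1-\log j)\le\theta(j-1)^2/j$.

There is $r_*>0$ such that, for $r<r_*$ and $0<s\le\bar\rho/r$,
\[
\Big|\log\frac{V'(rs)}{V'(r)}\Big|\le C\min\{1,r|s-1|\}\le\tfrac12|\log s| .
\]
For such $r$,
\[
\psi=\int_{1/j}^1\frac{V'(rs)}{V'(r)}\dd s\le\int_{1/j}^1s^{\theta-1}\dd s=\frac{1-j^{-\theta}}\theta,
\]
which means $G_2\le0$.

Now let $r\ge r_*$, so that $j\ge r_*/\bar\rho$. Uniform concavity of $f$ gives $\rho(V(\rho)-V(r))\le a(r-\rho)-c(r-\rho)^2$. Hence $\psi\le j-1-c_1(j-1)^2/j$ for some $c_1\in(0,1)$. Also, $|\psi|\le C|j-1|/j$ and $|j^\theta-1|\le C\theta|j-1|$. For small $\theta$, it follows that
\[
G_1-G_2=\theta(j-1-j^\theta\psi)\ge\frac{c_1}2\,\theta\,\frac{(j-1)^2}j\ge\frac{c_1}2G_1 .
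\]
Choose $\kappa$ so that $\kappa\le c_1a/2$ whenever $r\ge r_*$.
\end{proof}

Fix $\theta\le\theta_0$ such that $\theta|v-k|\le\kappa/2$ for all $v,k\in[k_0,\max_IV(0,\cdot)]$. Let $k$ lie in this interval, let $x<z$, and let $E\subset(x,z)$ be a measurable set on which $\rho_0>0$ and $w-k$ has a positive lower bound. Consider a Poisson point process on $E\times\R_{>0}$ with the finite intensity
\[
\eta^{-2}J_k(y)a(y)e^{-a(y)s/\eta}\dd y\dd s .
\]
Let $S_y$ be the sum of the second coordinates of the points whose first coordinate is less than $y$. Then $S=S_z$ is a compound Poisson variable with L\'evy density and mean
\[
n(s)=\eta^{-2}\int_EJ_k\,a\,e^{-as/\eta}\dd y,\qquad\E S=\int_E\frac{J_k}a\dd y .
\]

\begin{lem}[duality]\label{lem:duality}
For $s\ge0$ and $x\le y\le z$, put
\[
\Theta(s,y)=\exp\Big(-\frac\theta\eta\Big(X_\eta(s,y)-ks+\int_{E\cap(y,z)}J_k\Big)\Big).
\]
Then $\Theta(t,x)\ge c\,\E\big[\Theta(t-S,z)\mathbf 1_{\{S\le t\}}\big]$.
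\end{lem}

\begin{proof}
Define $p(s,y)=\E\,e^{-\kappa|s+S_y-t|/\eta}$ and, for $y\in E$,
\[
P(s,y)=\frac a\eta\int_0^\infty e^{-a\sigma/\eta}p(s+\sigma,y)\dd\sigma .
\]
On $E$, we have $\eta\partial_yp=J_k(P-p)$ and $\eta\partial_sP=a(P-p)$. Since $p(s+\sigma,y)\le e^{\kappa\sigma/\eta}p(s,y)$, we also have $p\ge(1-\kappa/a)^+P$.

Put $j=J/J_k$ and $N=j^\theta\Theta$, and use the notation of Lemma~\ref{lem:algebra} with $\rho=\rho_0/J$. Then $\eta\partial_y\Theta=-\theta J_k(j-1)\Theta$, and \eqref{eq:Z} gives $\eta\partial_sN=-\theta a\psi N$. Therefore, on $E$,
\[
\partial_y(\Theta p)-\frac{J_k}a\,\partial_s(NP)=\frac{J_k}\eta\,\Theta\,(PG_2-pG_1)\le0 .
\]
Off $E$, we have $\partial_yp=0$ and $\partial_y\Theta\le0$.

Integrate over $s>0$ and $x<y<z$. The logarithmic time derivatives of $\Theta$ and $N$ are bounded by $\kappa/(2\eta)$, while $p$ and $P$ decay like $e^{-\kappa s/\eta}$. So there is no boundary term at infinity, and the one at $s=0$ has a favorable sign. We obtain
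\[
\int_0^\infty(\Theta p)(s,z)\dd s\le\int_0^\infty(\Theta p)(s,x)\dd s\le C\eta\,\Theta(t,x).
\]
On the left, take the expectation outside and restrict to $S\le t$ and $t-S\le s\le t-S+\eta$.
\end{proof}

\begin{prop}[upper bound]\label{prop:upper}
Let $t>0$, $x<z$, $\delta\ge0$, $0<m\le\eta$, and $\frac12(k_0+V_{\min})\le w_*\le\max_IV(0,\cdot)$. Let $E\subset(x,z)$ be a measurable set on which $\rho_0>0$ and $w\ge w_*$. Assume one of the following:
\begin{enumerate}
\item[(a)] $X_\eta(s,z)\le z+(w_*+\delta)s+\eta\log(\eta/m)$ for $0\le s\le t$;
\item[(b)] $\int_{E\cap\{w\le w_*+\delta\}}\rho_0\ge m$.
\end{enumerate}
Then there is $k\ge k_0$ with $w_*-k\ge c\min\{1,\eta/t\}$ and
\begin{equation}\label{eq:upper}
X_\eta(t,x)\le z+kt-\int_EJ_k+C\big(\eta\log(2+t/\eta)+\delta t+\eta\log(\eta/m)\big).
\end{equation}
\end{prop}

\begin{proof}
For $k_0\le k<w_*$, put $\eps=\eta/(w_*-k)\ge c\eta$. Since $\eta/a\le C\eps$ on $E$, the variance $\varsigma^2=\int s^2n$ of $S$ satisfies $\varsigma^2\le C\eps\,\E S$ and $\int s^3n\le C\eps\varsigma^2$.

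We use the Berry--Esseen theorem \cite[Sec.~XVI.5]{Feller} in the following form: if $\varsigma>0$, the distribution function of $(S-\E S)/\varsigma$ differs from the standard normal one by at most $3\varsigma^{-3}\int s^3n$. This follows from the usual statement by writing $S$ as a sum of $l$ independent, identically distributed variables and letting $l\to\infty$. Consequently, for a large constant $K\ge1$,
\begin{equation}\label{eq:window}
\Prob\big(|S-\E S|\le K\eps\big)\ge c\min\{1,\eps/\varsigma\}\ge c(1+\E S/\eta)^{-1/2}.
\end{equation}
Indeed, Chebyshev's inequality applies if $K\eps\ge2\varsigma$. Otherwise, the normal probability is at least $cK\eps/\varsigma$ and the error is at most $C\eps/\varsigma$.

The function $\Gamma(k)=\E S+2K\eps$ is continuous and tends to infinity as $k\uparrow w_*$. Suppose first that $\Gamma(k_0)\le t$, and choose $k$ with $\Gamma(k)=t$. Then $w_*-k\ge\eta/t$. By \eqref{eq:window}, the event $\cA=\{K\eps\le t-S\le3K\eps\}$ has probability at least $c(1+t/\eta)^{-1/2}$.

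In case (a), on $\cA$ we have
\[
X_\eta(t-S,z)-k(t-S)\le z+3K\eta+\delta t+\eta\log(\eta/m),
\]
and Lemma~\ref{lem:duality} gives \eqref{eq:upper}.

In case (b), $J_ka\ge c\rho_0$ and $3K\eps\le2t$ imply $n(s)\ge cm\eta^{-2}e^{-C\delta t/\eta}$ for $s\le3K\eps$. Compound Poisson variables satisfy $\E[S\phi(S)]=\int_0^\infty\E[\phi(S+s)]\,s\,n(s)\dd s$. Take for $\phi$ the indicator of $[t-c_2\eta,t]$, where $c_2$ is a constant with $c_2\eta\le\eps/2$, and restrict the right-hand side to $\cA$. This gives
\[
\Prob(t-c_2\eta\le S\le t)\ge c\,\frac mt\,e^{-C\delta t/\eta}\,\Prob(\cA).
\]
On the event on the left, $X_\eta(t-S,z)-k(t-S)\le z+C\eta$. Lemma~\ref{lem:duality} again gives \eqref{eq:upper}.

Finally, let $\Gamma(k_0)>t$ and take $k=k_0$, so that $\eps\le C\eta$. The function $z'\mapsto z'-\int_{E\cap(x,z')}J_{k_0}$ is nondecreasing. If $t\le2K\eps$, then \eqref{eq:upper} follows from $X_\eta(t,x)\le x+C\eta$. Otherwise, decrease $z$ and restrict $E$ accordingly until $\Gamma(k_0)=t$, which only strengthens \eqref{eq:upper}. On $\cA$ we now have $t-S\le C\eta$, so Lemma~\ref{lem:duality} gives the claim without using (a) or (b).
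\end{proof}

\subsection{Convergence and identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)--(iii)]
For $x<z$, put $E=(x,z)\cap\{\rho_0>0\}$ and $w_*=\min\{w(z),\essinf_Ew\}$, and remove from $E$ the null set where $w<w_*$. For $k_0\le k<w_*$, we have $z+kt-\int_EJ_k\le F(t,x,z)$.

If $V_{\max}\le\uw$, condition (a) of Proposition~\ref{prop:upper} holds with $\delta=0$ and $m=\eta$. Together with Proposition~\ref{prop:lower}, this proves the estimate for $X_\eta-X$ in (ii).

In general, let $\eta\le1$, $h=\min\{1,V_{\min}-k_0\}\,\eta^2/(2+t)$ and $0<\delta\le\frac12(V_{\min}-k_0)$. We claim that
\begin{equation}\label{eq:general}
X_\eta(t,x-h)\le F(t,x,z)+C\Big(\eta\log(2+t/\eta)+\delta t+\eta\log^+\frac\eta{m_{h,\delta}(y)}\Big).
\end{equation}
Here $y=z$ if $w_*=w(z)$, and otherwise $y$ is any point of $E$ with $w(y)<w_*+\delta$.

In the first case, $Z(s,x')\le x'+w(x')s$ and $X_\eta=\cS[Z]$ imply
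\[
X_\eta(s,z-h)\le z+h+(w_*+\delta)s+\eta\log\big(\eta/|B_{h,\delta}(z)|\big).
\]
Apply Proposition~\ref{prop:upper}(a) on $(x-h,z-h)$, with the set $E\cap(-\infty,z-h)$ and $m=e^{-1}\min\{\eta,|B_{h,\delta}(z)|\}$. The omitted part of $\int_EJ_k$ is at most $Ch(1+t/\eta)\le C\eta$. In the second case, apply Proposition~\ref{prop:upper}(b) on $(x-h,z+h)$, with the set $E\cup(B_{h,\delta}(y)\cap\{\rho_0>0\})$, and with $w_*-\delta$ and $3\delta$ in place of $w_*$ and $\delta$. This proves \eqref{eq:general}.

For a.e.\ $z$ and fixed $\delta$, we can choose $y$ to be a Lebesgue point of the datum. Then $m_{h,\delta}(y)\ge c(y)h$ for small $h$. Let $\eta\to0$ and then $\delta\to0$ to get $\limsup X_\eta(t,x')\le X(t,x)$ for all $x'<x$. Right-continuity of $X$ and Proposition~\ref{prop:lower} prove (i).

For $\beta$-thick data, take $\delta=h$. We obtain
\[
X(t,x)-\Delta\le X_\eta(t,x),\qquad X_\eta(t,x-h)\le X(t,x)+\Delta,
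\]
with $\Delta=C\beta\eta\log((2+t)/\eta)$. In case (ii), the same holds with $h=0$ and $\Delta=C\eta\log(2+t/\eta)$. Let $\zeta_\eta$ be the inverse of $X_\eta(t,\cdot)$, and let $\zeta(x)=\sup\{x':X(t,x')<x\}$. Then $\zeta_\eta(x-\Delta)\le\zeta(x)\le\zeta_\eta(x+\Delta)+h$. Since $\rho_\eta\le\bar\rho$, the counts $M_\eta=M_0\circ\zeta_\eta$ and $M=M_0\circ\zeta$ satisfy
\begin{equation}\label{eq:counts}
|M_\eta-M|\le\bar\rho\,(\Delta+h).
\end{equation}
The primitives of $\rho_\eta\omega_\eta$ and $q$ differ by the integral of $\rho_0\omega_0$ between $\zeta_\eta$ and $\zeta$. Hence $\cE_\eta(t)\le C(\Delta+h)$, which completes (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(iv)]
The inequality $\partial_t^2X\le C/t$ follows from Lemma~\ref{lem:F}.

Consider a point $(t,x)$ with $t>0$ and $\rho_0(x)>0$ at which $X$ has finite partial derivatives. We may assume that $x$ is a Lebesgue point of the datum and, if $V_{\max}\ge\uw$, a continuity point of $\omega_0$. Put $u=\partial_tX(t,x)$, which lies in $[V_{\min},V_{\max}]$ by (i). Choose $z_n\notin\mathcal N$ with $F(t,x,z_n)\to X(t,x)$. Let $g_n$ and $k_n$ be the corresponding functions and maximizers from Lemma~\ref{lem:F}. By that lemma, every limit point of $k_n$ is a supergradient of $X(\cdot,x)$ at $t$. Thus $k_n\to u$.

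Let $\eps>0$ be small. In $X(t,x-h)\le F(t,x-h,z_n)$, separate the values $k<u-\eps$ from the others. Lemma~\ref{lem:F}(b) gives
\[
X(t,x)-X(t,x-h)\ge\min\Big\{ct\eps^2,\int_{x-h}^xJ_{u-\eps}\Big\}.
\]
Hence $\partial_xX\ge J_u(x)$, and in particular $u<w(x)$. Under either hypothesis, $w\ge u+2\eps$ near $x$ once $\eps$ is small.

The points $z_n$ stay away from $x$, since otherwise $g_n(u+\eps)-g_n(k_n)\to\eps t>0$ along a subsequence. For small $h$ and large $n$, the concave function maximized in $F(t,x+h,z_n)$ is smaller at $u+\eps$ than at $k_n$, again by Lemma~\ref{lem:F}(b). Its maximizer is therefore below $u+\eps$, and
\[
X(t,x+h)\le X(t,x)+\int_x^{x+h}J_{u+\eps}.
\]
We conclude that $\partial_xX=J_u(x)$. In other words, $\partial_tX=V(\rho_0/\partial_xX,\omega_0)$ a.e.\ on $\{\rho_0>0\}$.

The push-forwards are absolutely continuous, so $\rho(t,X)\partial_xX=\rho_0$ and $q(t,X)\partial_xX=\rho_0\omega_0$ a.e.\ on this set. Thus $\partial_tX=V(\rho,q/\rho)(t,X)$ there. For a test function $\phi$, integrating $\frac{\mathrm d}{\mathrm dt}\phi(t,X)$ against $\rho_0$ and against $\rho_0\omega_0$ gives the weak formulation of \eqref{eq:local}.
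\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(v)]
Constants may now depend on the datum and on $Q$. We first show that $|\rho(t)|_{TV}\le C$. Put $D=V_{\max}+2$ and $V^\eps=V+D\eps/(\rho+\eps)$. For small $\eps$, the same datum satisfies the hypotheses of Theorems~\ref{thm:A} and \ref{thm:B} for $V^\eps$, with $V_{\max}+1$ in place of $V_{\max}$. Since $\partial_1V^\eps\le-c$ and $\partial_2V^\eps=\partial_2V$, Lemma~\ref{lem:localTV} bounds the variation of the local density $\rho^\eps(t)$ independently of $\eps$ and $t$.

As $\eps\downarrow0$, we have $J_k^\eps\uparrow J_k$. The constraint in \eqref{eq:LaxHopf} for $V^\eps$ is $k\le w(z)+D$. This makes no difference in the limit, because $\int_x^zJ_k=\infty$ for a.e.\ $z$ and all $k>w(z)$. As in Lemma~\ref{lem:F}(c), it follows that $X^\eps\downarrow X$. Thus $\rho^\eps(t)$ converges weakly to $\rho(t)$, which proves the bound.

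Now write $\omega_\eta=\hat\omega(M_\eta)$ and $\omega=\hat\omega(M)$, with $\hat\omega=\omega_0\circ M_0^{-1}$ left-continuous. By concavity,
\[
c(\rho_\eta-\rho)^2\le\big[f(\rho,\omega)-f(\rho_\eta,\omega_\eta)\big]+\partial_\rho f(\rho,\omega)\,\partial_x(M_\eta-M)+C\rho_\eta|\omega_\eta-\omega| .
\]
By \eqref{eq:counts}, $|M_\eta-M|\le\Delta':=C\eta\log(1/\eta)$ on $Q$. By (iv), $f(\rho,\omega)=-\partial_tM$. The identity $v_\eta=\cV_\eta-\eta\partial_x\cV_\eta$ gives
\[
f(\rho_\eta,\omega_\eta)=-\partial_tM_\eta+\eta\big(\partial_t(\rho_\eta\log\rho_\eta)+\partial_x(\cV_\eta\rho_\eta\log\rho_\eta)\big).
\]
So the bracket has integral $O(\Delta')$ over $Q$. The same holds for the second term, by an integration by parts in $x$ and the variation bound. For the third, the substitution $y=M_\eta$ gives $\int\rho_\eta|\omega_\eta-\omega|\dd x\le2\Delta'|\omega_0|_{TV}$. This proves the estimate for $\rho_\eta$. The estimate for $\rho_\eta\omega_\eta$ follows from it and the last inequality.
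\end{proof}

\section{Optimality of the rates and of the threshold}\label{sec:optimal}

The first two lower bounds rest on the fact that the nonlocal model dissipates entropy even when the local solution does not.

\begin{lem}[dissipation controls the error from below]\label{lem:diss}
In the setting of Theorem~\ref{thm:A}, let $\omega_0$ be constant and let $\rho$ be locally Lipschitz on $(0,t]\times\R$. Let $\alpha$ solve $\rho\alpha'-\alpha=-V$. Then $\int(\rho-\rho_\eta)(t)\dd x=0$ and
\[
\frac\eta{2\gamma(0)}\int_0^t\!\!\int_\R|\partial_x\cV_\eta|^2\dd x\dd s\le\int_\R\alpha'(\rho)\,(\rho-\rho_\eta)(t,x)\dd x .
\]
\end{lem}

\begin{proof}
The function $\alpha$ is convex, since $\alpha''=-V'/\rho$. By the chain rule,
\[
\partial_t\alpha(\rho_\eta)+\partial_x\Big(\alpha(\rho_\eta)\cV_\eta-\tfrac12A(v_\eta^2)\Big)=-\frac1{2\eta}\int|v_\eta(\cdot+\eta\sigma)-v_\eta|^2\dd\mu(\sigma).
\]
By the Cauchy--Schwarz inequality, the right-hand side is at most $-\eta|\partial_x\cV_\eta|^2/(2\gamma(0))$. The local solution satisfies $\partial_t\alpha+\partial_x(\alpha V-V^2/2)=0$. The two entropy fluxes have the same limits at $\pm\infty$, and so do the two mass fluxes. Subtract, integrate, and use convexity.
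\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) We use many small waves, in the spirit of \c Sabac's examples for monotone schemes \cite{Sabac}. Take a constant marker, a density $\rho_*$ with $V_{\min}<V(\rho_*)<V_{\max}$, and
\[
\rho_0(x)=\rho_*+\frac{\eps_0}n\sin(2\pi nx)\mathbf 1_{[0,1]}(x),\qquad n=\lceil\eta^{-1/2}\rceil .
\]
Fix $\eps_0\le1/4$ so small that $x\mapsto x+tf'(\rho_0(x))$ has derivative in $[1/2,3/2]$ for $t\le1$. Then the local solution is Lipschitz up to time $1$, uniformly in $n$.

The $n$ periods are carried to intervals of length at most $C/n$. On each of them, $V(\rho(t))$ has $L^1$ distance at least $c/n^2$ from the constants. Put $\Delta=\sup_{t\le1}\|\rho_\eta(t)-\rho(t)\|_{L^1}$. We have $\|\cV_\eta-AV(\rho)\|_{L^1}\le C\Delta$ and
\[
|AV(\rho)-V(\rho)|\le C\int_0^\infty\min\{1/n,\eta\sigma\}\gamma(\sigma)\dd\sigma=o(1/n).
\]
Poincar\'e's inequality on each interval therefore gives, for small $\eta$,
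\[
\frac cn\le C\Delta+\frac Cn\|\partial_x\cV_\eta(t)\|_{L^2}.
\]
So either $\Delta\ge c/n$, or $\|\partial_x\cV_\eta(t)\|_{L^2}\ge c$ for all $t\le1$. In the second case, Lemma~\ref{lem:diss} gives $c\eta\le C\Delta/n$, because $\alpha'(\rho)$ has oscillation at most $C/n$. In both cases $\Delta\ge c\sqrt\eta$.

(ii) The local solution is a rarefaction wave, contained in $|x|\le Rs$ at time $s$ for some $R>0$. Theorem~\ref{thm:A}, applied in the smallest region containing the datum, gives $\|\cV_\eta(s)-V(\rho(s))\|_{L^1}\le C(\sqrt{\eta s}+\eta)$. For $s\ge C\eta$, the means of $\cV_\eta(s)$ over $[-2Rs,-Rs]$ and $[Rs,2Rs]$ thus differ by at least $c$. Hence $\int|\partial_x\cV_\eta(s)|^2\dd x\ge c/s$. After an integration by parts, the right-hand side in Lemma~\ref{lem:diss} is at most $|\alpha'(\rho(t))|_{TV}\,\cE_\eta(t)\le C\cE_\eta(t)$. Integration in $s$ proves (ii).

(iii) We first note that, for fixed $\eta$, changing the datum within $\cK$ on a set $U$ changes the mass of any interval at time $1$ by at most $C_\eta|U|$. Indeed, let $Z,\tilde Z$ be the two solutions of \eqref{eq:Z}, and put $d(t)=\sup_x\int_x^{x+1}|Z-\tilde Z|$. For $t\le1$,
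\[
|X_\eta-\tilde X_\eta|\le C_\eta d,\qquad|\partial_t(Z-\tilde Z)|\le C_\eta\big(|Z-\tilde Z|+d+\mathbf 1_U\big).
\]
Gr\"onwall's lemma gives $d\le C_\eta|U|$, and the assertion follows because the densities are bounded.

Choose $\underline\omega<\omega_\ell<v_r<\min\{V_{\max},\overline\omega\}$. The datum $\mathcal D_0$ has $(v_0,\omega_0)=(V_{\min},\omega_\ell)$ for $x<0$ and $(v_0,\omega_0)=(v_r,\overline\omega)$ for $x>0$. Put $\delta_n=2^{-n}(\omega_\ell-\underline\omega)$ and $I_n=(\omega_\ell-\delta_n,\omega_\ell]$. We obtain $\mathcal D_n$ from $\mathcal D_{n-1}$ by lowering the marker to $\omega_\ell-\delta_n$ on $(-x_n,-x_n/2)$ and keeping $v_0$ unchanged. The numbers $0<x_n<x_{n-1}/2$, with $x_0=1$, are chosen below. The final datum $\mathcal D_\infty$ has bounded variation and density bounded away from zero. For all these data, the drivers starting at $x\ge0$ move with speed $v_r$ and are outside $I_n$ at time $1$.

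Suppose that $\mathcal D_{n-1}$ has been defined. Take $k=\omega_\ell-\delta_n/2$ in \eqref{eq:LaxHopf}. Since $J_k\le1$ on $\R_{>0}$, for $x<0$ close to zero we have
\[
\omega_\ell-\delta_n/2-C_n|x|\le X(1,x)\le\omega_\ell .
\]
So the limit solution for $\mathcal D_{n-1}$ has mass $m_n>0$ in $I_n$ at time $1$. By Theorem~\ref{thm:B}(i), choose $\eta_n<1/n$ such that the nonlocal solution has mass at least $3m_n/4$ there, and such that $\varrho(\eta_n)\le m_n/n$. Then choose $x_n$ with $(\bar\rho+C_{\eta_n})x_n\le m_n/4$.

The data $\mathcal D_\infty$ and $\mathcal D_{n-1}$ differ only in $(-x_n,0)$. For $\mathcal D_\infty$, we thus have $\int_{I_n}\rho_{\eta_n}(1)\ge m_n/2$. On the other hand, taking $z\in(-x_n,-x_n/2)$ in Lemma~\ref{lem:F}(a) shows that $X(1,x)<\omega_\ell-\delta_n$ for $x\le-x_n$. Hence $\int_{I_n}\rho(1)\le\bar\rho x_n\le m_n/4$, and
\[
\int_{I_n}(\rho_{\eta_n}-\rho)(1,x)\dd x\ge\frac{m_n}4\ge\frac n4\,\varrho(\eta_n).\qedhere
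\]
\end{proof}

\section{Open problems}\label{sec:open}

The following questions are not settled here.
\begin{itemize}
\item Does the rate $\eta\log(1/\eta)$ hold for other kernels when the flux is concave and the datum is as in Theorem~\ref{thm:A}? It cannot hold uniformly over bounded data for all kernels. For $\gamma=\mathbf 1_{[0,1]}$, a constant marker and an $\eta$-periodic density, the nonlocal solution travels with the mean of $V(\rho_0)$. The local trajectories stay within $O(\eta)$ of those with speed $V$ evaluated at the mean of $\rho_0$.
\item Can the logarithm in Theorem~\ref{thm:B}(v) be removed, and does that estimate extend to data with initial vacuum?
\item Is the exponential dependence on $|\omega_0|_{TV}$ in \eqref{eq:TV} necessary? By Lemma~\ref{lem:localTV}, it disappears in the limit.
\end{itemize}

\end{document}
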